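# Separation Cutoff for the Random-to-Random Shuffle

Claude

*Autonomous unpublished manuscript*

## Abstract

The random-to-random shuffle removes a uniformly chosen card from a deck of $n$ cards and reinserts it in a uniformly chosen position. Its total variation cutoff is known to occur at time $\frac34 n\log n$. We prove that it exhibits a cutoff in separation distance at the later time $n\log n$, and we find the limit profile: after $n\log n+cn$ steps the separation distance tends to $1-e^{-e^{-c}}$. The proof turns the identity used for lifting eigenvectors into an exact description of the deck in terms of a one-sided transposition shuffle. The same description applies to Aldous's chain on cladograms. For that chain we obtain the total variation limit profile, and show that the mixing time is asymptotic to a constant multiple of $n^2$.

## Introduction

Take a deck of $n$ cards labelled by $[n]=\{1,\dots,n\}$, pull out a card at random, and push it back in at a random place. This is the *random-to-random shuffle*. If the card were always returned to the top, the deck would be exactly uniform once every card had been chosen, and the analysis would reduce to the coupon collector's problem. For the random-to-random shuffle this argument breaks down, because removing a card biases the positions of the cards inserted before it.

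Diaconis and Saloff-Coste [7] showed that the mixing time has order $n\log n$. Subag [20] proved a total variation lower bound at time $\frac34n\log n-\frac14n\log\log n$. Dieker and Saliola [8] then computed the spectrum by *lifting eigenvectors*, and Bernstein and Nestoridi [5] used it to prove the matching upper bound.

Separation distance asks a stronger question: when does *every* ordering of the deck have nearly its fair share of probability? A reversible chain satisfies $d_{\rm TV}(t)\le d_{\rm Sep}(t)$ and $d_{\rm Sep}(2t)\le4d_{\rm TV}(t)$ [16]. The results above therefore place the separation mixing time between $(\frac34-o(1))n\log n$ and $(\frac32+o(1))n\log n$. To our knowledge neither constant has been improved, and the existence of a separation cutoff has remained open. Such a cutoff does not follow from one in total variation [14]. For random transpositions the corresponding question required a delicate strong stationary time of White [21]. See [12] for recent work on separation profiles.

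In this paper we prove the cutoff and determine its location, window and profile. Our starting point is the method of Matheau-Raven [18] and of Bate, Connor and Matheau-Raven [4], adapted by them from [8]. They compare a shuffle on $n+1$ cards with the same shuffle on $n$ cards, and find that the difference consists of transpositions involving the new card. They use this to lift eigenvectors. We use the fact that every coefficient in such an identity is non-negative, so that it can lift *probability distributions*. Iterating the identity expresses the random-to-random shuffle through a one-sided transposition shuffle, to which a marking argument applies.

The paper is arranged as follows. Section 1 states the results and Section 2 carries out the lifting. Section 3 gives the marking argument. Sections 4 and 5 prove the upper and lower bounds, and Section 6 extends the method to cladograms.

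## 1 Main Results

For a Markov chain $P$ with stationary distribution $\pi$, write
$$d_{\rm Sep}(t)=\max_{x,y}\Big(1-\frac{P^t(x,y)}{\pi(y)}\Big),\qquad d_{\rm TV}(t)=\max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}.$$
We write $(n)_k=n(n-1)\cdots(n-k+1)$, with $(n)_0=1$.

**Definition 1.1.** A *deck* is a word containing each letter of $[n]$ exactly once. One step of the *random-to-random shuffle* deletes a uniformly chosen letter and inserts it into one of the $n$ available gaps, chosen uniformly.

The stationary distribution $\pi$ is uniform. By symmetry we may start from the deck $e=12\cdots n$.

**Theorem 1.2.** *For every $c\in\mathbb R$, the random-to-random shuffle satisfies*
$$\lim_{n\to\infty}d_{\rm Sep}\big(\lfloor n\log n+cn\rfloor\big)=1-e^{-e^{-c}}.$$
*In particular, it has a separation cutoff at time $n\log n$ with a window of size $n$.*

Separation distance is the tail probability of a fastest strong stationary time [2]. So such a time has the same Gumbel limit as the time needed to choose every card.

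Our second result concerns the analogous chain on trees.

**Definition 1.3.** A *cladogram* on a set $S$ is an unrooted tree whose leaves are labelled bijectively by $S$ and whose other vertices have degree three. Let $\mathcal T_n$ be the set of cladograms on $[n]$. One step of the *Aldous chain* deletes a uniformly chosen leaf, suppresses the resulting vertex of degree two, and attaches the leaf to a uniformly chosen edge.

The stationary distribution is again uniform. Aldous [1] conjectured that the mixing time has order $n^2$. Schweinsberg [19] proved the corresponding bound for the relaxation time, and Féray and Teyssier [11] recently proved the conjecture. We obtain the sharp asymptotics.

**Theorem 1.4.** *For $n\ge7$ the Aldous chain satisfies $d_{\rm Sep}(t)\le10e^{-6t/n^2}$ for all $t$. For every $s>0$ the limit*
$$f(s)=\lim_{n\to\infty}d_{\rm TV}(\lfloor sn^2\rfloor)$$
*exists and is given by (6.2). The function $f$ is strictly decreasing, and $\frac12e^{-21s}\le f(s)\le136e^{-21s}$. Hence the total variation mixing time divided by $n^2$ converges to a positive finite constant.*

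## 2 Lifting for the Random-to-Random Shuffle

### 2.1 The Lifting Identity

For $S\subseteq[n]$, let $V^S$ be the real vector space whose basis is the set of orderings of $S$. We regard probability distributions as vectors. Permutations act on words by relabelling letters.

**Definition 2.1.** For $a\in S$ and $b\notin S$, define three linear operators on $V^S$.

- The *deleting operator* $\partial_a$ removes the letter $a$.
- The *inserting operator* $\Phi_b$ sums over the $|S|+1$ ways of inserting $b$.
- The *switching operator* $\Theta_{a,b}$ replaces $a$ by $b$.

Set $A_S=\sum_{a\in S}\Phi_a\partial_a$ and $A=A_{[n]}$.

One step of the shuffle is $P=A/n^2$, and this operator commutes with every relabelling. Deleting operators commute with each other. On $V^S$ we also have
$$\partial_b\Phi_b=|S|+1,\qquad \partial_a\Phi_b=\Phi_b\partial_a+\Theta_{a,b}.\tag{2.1}$$
To see the second relation, note that deleting $a$ merges the two gaps beside it. The word with $b$ in the merged gap is therefore counted one extra time.

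The next lemma is the transpose of the lifting identity of [8]. It is the counterpart of the identity for one-sided transpositions in [18], and a version written with Jucys–Murphy elements appears in [3].

**Lemma 2.2.** *If $b\in S$, then on $V^S$,*
$$\partial_bA_S=A_{S\setminus b}\,\partial_b+\partial_b\Big(|S|+\sum_{a\in S\setminus b}(a\ b)\Big).$$

*Proof.* By (2.1), $\partial_b\Phi_b\partial_b=|S|\,\partial_b$. For $a\ne b$, (2.1) gives $\partial_b\Phi_a\partial_a=\Phi_a\partial_a\partial_b+\Theta_{b,a}\partial_a$. Deleting $a$ and then renaming $b$ as $a$ is the same as exchanging the two labels and then deleting $b$. So $\Theta_{b,a}\partial_a=\partial_b\,(a\ b)$. Now sum over $a$. ∎

Let $C_S$ be the sum of all transpositions of two distinct elements of $S$. For $|S|=m$ put
$$Z_S=\sum_{k=m+1}^nk+C_{[n]}-C_S .$$
Up to a multiple of the identity, $Z_{[m]}$ equals $\sum_{j>m}\sum_{i\le j}(i\ j)$. This is a one-sided transposition shuffle in the sense of [18], with the right hand confined to positions above $m$.

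Let $Q_S$ be the Markov operator on decks which keeps the relative order of the cards in $S$ and chooses uniformly among all decks with that relative order.

**Lemma 2.3.** *If $|S|=m$, then*
$$Q_SA=m\sum_{a\in S}Q_{S\setminus a}+Q_SZ_S.\tag{2.2}$$

*Proof.* Let $R_S=\prod_{b\notin S}\partial_b$. We first claim that
$$R_SA=A_SR_S+R_SZ_S.\tag{2.3}$$
This is trivial for $S=[n]$. To pass from $S$ to $S\setminus b$, multiply on the left by $\partial_b$ and apply Lemma 2.2, noting that transpositions of elements of $S$ commute with $R_S$.

Let $L_S$ send an ordering of $S$ to the sum of all decks which extend it. Then $Q_S=\frac{m!}{n!}L_SR_S$ and $L_S\Phi_a=L_{S\setminus a}$. Multiplying (2.3) on the left by $\frac{m!}{n!}L_S$ gives (2.2). ∎

### 2.2 The Dual Shuffle

The coefficients on the right of (2.2) are non-negative and sum to $n^2$. We read them as transition probabilities.

**Definition 2.4.** The *dual shuffle* moves $n$ particles among $n$ sites, both labelled by $[n]$. Its state is a pair $(K_t,\eta_t)$, where $K_t\subseteq[n]$ and $\eta_t(p)$ is the site of particle $p$. Sites in $K_t$ are called *low* and the others *high*. An unordered pair of sites $\{i,j\}$, possibly with $i=j$, is *allowed* if it contains a high site.

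Initially $K_0=[n]$ and $\eta_0$ is the identity. When $|K_t|=m$, exactly one of the following happens.

1. A site $a\in K_t$ is removed from $K_t$. Each $a$ has probability $m/n^2$.
2. An allowed pair is chosen and the particles at its sites are exchanged. Each allowed pair has probability $1/n^2$.
3. With the remaining probability, nothing happens.

There are $\sum_{k>m}k\le n^2-m^2$ allowed pairs, so this is well defined. Pairs with $i=j$ move nothing, but they are needed for the marking in Section 3.

**Theorem 2.5.** *Run the dual shuffle for $t$ steps. Arrange the cards $p\in K_t$ in increasing order of $\eta_t(p)$, and choose a deck uniformly among those extending this order. The resulting deck has distribution $P^t(e,\cdot)$.*

*Proof.* Let $\tau_s$ be the transposition of sites applied at step $s$, or the identity if there is none. Thus $\eta_t=\tau_t\cdots\tau_1$. For any permutation $\sigma$ we have $Q_S\sigma P=Q_SP\sigma$. Hence (2.2) and induction on $t$ give
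$$P^t=\mathbb E\big[Q_{K_t}\,\tau_t\cdots\tau_1\big].$$

Condition on $K_0,\dots,K_t$. The $\tau_s$ are then independent. As an element of the group algebra, the law of $\tau_s$ is the identity if step $s$ is a removal, and is a multiple of $Z_{K_{s-1}}$ otherwise.

If $S'\subseteq S$, then $C_S$ commutes with $C_{S'}$, because $C_S$ is central in the group algebra of ${\rm Sym}(S)$. The sets $K_s$ are nested, so the laws of the $\tau_s$ commute. We may therefore reverse the product, which gives
$$P^t=\mathbb E\big[Q_{K_t}\,\eta_t^{-1}\big].\tag{2.4}$$
In the deck $\eta_t^{-1}e$, card $p$ has position $\eta_t(p)$. ∎

**Example 2.6.** Take $n=3$ and $t=2$. With probability $4/9$ we have $|K_2|=1$, and the deck is uniform. With probability $2/27$ we have $|K_2|=2$ and $\eta_2$ reverses the order of $K_2$. So the deck $321$ has probability $\frac49\cdot\frac16+\frac2{27}\cdot\frac13=\frac8{81}$, which agrees with direct computation.

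## 3 A Marking Argument

Fix $t$, and write $K=K_t$, $N=|K|$ and $\mathcal K=(K_0,\dots,K_t)$. Given $\mathcal K$, the steps are independent. At step $s$ every allowed pair has the same conditional probability $\rho_s$, which is zero if step $s$ is a removal.

Theorem 2.5 uses only the particles in $K$. We may therefore, given $\mathcal K$, start the particles outside $K$ in a uniformly random arrangement on the sites outside $K$. We do so from now on.

The following rule is a variant of Broder's marking for random transpositions [6, Chapter 4].

**Definition 3.1.** At time $0$ the particles outside $K$ are *marked*. An unmarked particle at a high site $i$ becomes marked when a pair $\{i,j\}$ is chosen such that either $j=i$ or $j$ holds a marked particle. Marks are permanent. Let $\xi_s$ be the restriction of $\eta_s$ to the particles which are unmarked at time $s$.

**Lemma 3.2.** *Given $\mathcal K$ and $\xi_s$, the marked particles are uniformly arranged on the sites not used by $\xi_s$.*

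*Proof.* This holds at time $0$. Assume it at time $s-1$, and condition on $\mathcal K$ and $\xi_{s-1}$. The choice made at step $s$ is independent of the arrangement of the marked particles, and it determines $\xi_s$.

If that choice marks no particle, then it carries the uniform arrangement to a uniform arrangement.

Otherwise, condition on the event that the particle at site $i$ is marked. Then $\xi_s$ is $\xi_{s-1}$ with this particle omitted, whichever site $j$ was used. Since $i$ is high, $j$ is uniform on the set consisting of $i$ and the sites of the marked particles. Exchanging $i$ with $j$ therefore produces a uniform arrangement of the enlarged set of marked particles. ∎

We shall not need every particle to be marked. It is enough that no unmarked particle ends at a low site. Let $D$ be the set of sites of $K$ which hold an unmarked particle at time $t$, and put
$$B=D\cup\eta_t^{-1}(D)\subseteq K,\qquad r_b=\big|\{p\in K:\eta_t(p)\le\eta_t(b)\}\big|\quad(b\in B).$$
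Note that $|B|\le2|D|$. For a deck $y$, let ${\rm pos}_y(a)$ be the position of card $a$, and let ${\rm rk}_y(b)$ be the rank of card $b$ among the cards of $K$ in $y$.

**Theorem 3.3.** *For every deck $y$,*
$$n!\,P^t(e,y)=\mathbb E\Big[(N)_{|B|}\,\mathbf 1\{{\rm rk}_y(b)=r_b\text{ for all }b\in B\}\Big].\tag{3.1}$$
*In particular, $d_{\rm Sep}(t)\le\mathbb P(D\neq\emptyset)$.*

*Proof.* Condition on $\mathcal K$, and let $h$ be a permutation of $K$, extended by the identity. Since $K\subseteq K_s$ for all $s\le t$, relabelling both sites and particles by $h$ preserves the initial law, the dynamics and the marking rule. So $h\xi_th^{-1}$ has the same law as $\xi_t$.

Now condition also on which unmarked particles end at sites of $K$, and on their sites. This fixes $D$ and $B$. Take $h\in{\rm Sym}(K\setminus B)$. Conjugation by $h$ preserves the event on which we have conditioned. On that event $\xi_t$ takes its values in $D\cup([n]\setminus K)$, which $h$ fixes pointwise. Hence $h\xi_th^{-1}=\xi_th^{-1}$, and $\xi_th^{-1}$ has the same conditional law as $\xi_t$.

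By Lemma 3.2, $\eta_t$ is a uniform extension of $\xi_t$ to a permutation. It follows that $\eta_th^{-1}$ has the same conditional law as $\eta_t$.

In Theorem 2.5 we may therefore replace $\eta_t$ by $\eta_th^{-1}$, with $h$ uniform in ${\rm Sym}(K\setminus B)$. This keeps the ranks $r_b$ and puts the other cards of $K$ in uniform order. The deck produced is then uniform on the set
$$\{y:{\rm rk}_y(b)=r_b\text{ for all }b\in B\},$$
which has $n!/(N)_{|B|}$ elements. This proves (3.1). When $D=\emptyset$ the integrand equals $1$ for every $y$, which gives the last claim. ∎

Next we compare $D$ with the coupon collector's problem. Let $U_s$ be the set of sites of $K_s$ which have not belonged to any chosen pair up to time $s$, and put $U=U_t$. If $b\in U$, then particle $b$ has stayed at the low site $b$ throughout. Thus $U\subseteq D$, and $\eta_t(b)=b$ for $b\in U$.

**Lemma 3.4.** *The set $U$ has the law of the set of uncollected coupons after $t$ uniform draws from $[n]$.*

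*Proof.* Here we do not condition on $\mathcal K$. When $|K_s|=m$, a given site of $U_s$ leaves $U_s$ at the next step with probability
$$\frac m{n^2}+\frac{n-m}{n^2}=\frac1n.$$
No allowed pair contains two low sites, so at most one site leaves at each step. ∎

**Lemma 3.5.** *Let $J\subseteq K$ have size $k\le n-N$. Then*
$$\mathbb P(J\subseteq D\mid\mathcal K)\le\frac{(n)_k}{(n-N)_k}\,\mathbb P(J\subseteq U\mid\mathcal K).$$

*Proof.* Condition on $\mathcal K$ and write $m_s=|K_{s-1}|$. Exactly $k(n-m_s)$ allowed pairs meet $J$ at step $s$, so
$$\mathbb P(J\subseteq U\mid\mathcal K)=\prod_{s=1}^t\big(1-k(n-m_s)\rho_s\big).$$
Let $u_s\le N$ be the number of unmarked particles at time $s$, and define
$$M_s=\frac{\mathbf 1\{\text{every site of }J\text{ holds an unmarked particle at time }s\}}{(n-u_s)_k}.$$

Once a site of $K$ holds a marked particle, it does so at all later times. Indeed, it receives particles only from high sites, and an unmarked particle arriving in this way becomes marked. So $M_{s-1}=0$ implies $M_s=0$.

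Suppose $M_{s-1}>0$. Write $u=u_{s-1}$, and let $v$ be the number of high sites holding unmarked particles. There are two ways for $M$ to change.

- There are $k(n-m_s-v)$ pairs joining $J$ to a high site with a marked particle. Each sends $M$ to $0$.
- There are $v(n-u+1)$ pairs which mark a particle. None of them meets $J$, and each multiplies $M$ by $(n-u)_k/(n-u+1)_k=1-k/(n-u+1)$.

The dependence on $v$ cancels:
$$\mathbb E[M_s\mid\mathcal K,\text{ the first }s-1\text{ steps}]=M_{s-1}\big(1-k(n-m_s-v)\rho_s-kv\rho_s\big)=M_{s-1}\big(1-k(n-m_s)\rho_s\big).$$
Since $M_0=1/(n-N)_k$ and $\mathbf 1\{J\subseteq D\}\le(n)_kM_t$, the lemma follows. ∎

## 4 Upper Bound for the Random-to-Random Shuffle

In this section and the next, $c$ is fixed, $t=\lfloor n\log n+cn\rfloor$, and $n$ is sufficiently large. By Lemma 3.4 and the classical coupon collector limit,
$$\mathbb P(U=\emptyset)\to e^{-e^{-c}},\qquad\mathbb P(J\subseteq U)\le e^{-|J|t/n}\quad\text{for all }J\subseteq[n].\tag{4.1}$$

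We need two tail bounds for $N$.

**Lemma 4.1.** *For every $\varepsilon\in(0,1)$ we have $\mathbb P(N>\varepsilon n)\le\exp(n-\varepsilon^2t/2)$. Also $\mathbb P(N<n^{0.9})\le\exp(-n^{0.95}/3)$.*

*Proof.* While $|K_s|>\varepsilon n$, each step is a removal with probability at least $\varepsilon^2$. There are at most $n$ removals in all. Hence
$$\mathbb P(N>\varepsilon n)\le\mathbb P\big({\rm Bin}(t,\varepsilon^2)\le n\big)\le e^n\big(1-(1-e^{-1})\varepsilon^2\big)^t,$$
which gives the first bound.

For the second, put $m=\lfloor n^{0.95}\rfloor$ and $k=\lceil m/2\rceil$. If $N<n^{0.9}$, then at least $k$ steps were removals from a set of size at most $m$. Each step is such a removal with conditional probability at most $m^2/n^2$. So the probability is at most
$$\binom tk\Big(\frac{m^2}{n^2}\Big)^k\le\Big(\frac{2etm}{n^2}\Big)^k\le e^{-k}.\qquad∎$$

### Proof of the Upper Limit in Theorem 1.2

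Apply Lemma 3.5 with $k=1$, and recall that $U\subseteq D$. On the event $N\le\varepsilon n$ this gives
$$\mathbb E\big[|D\setminus U|\;\big|\;\mathcal K\big]\le\frac{\varepsilon}{1-\varepsilon}\,\mathbb E\big[|U|\;\big|\;\mathcal K\big].$$
Therefore
$$\mathbb P(D\ne U)\le\exp(n-\varepsilon^2t/2)+\frac\varepsilon{1-\varepsilon}\,ne^{-t/n}.$$
Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain
$$\mathbb P(D\neq U)\to0.\tag{4.2}$$
Theorem 3.3 and (4.1) now give $\limsup_n d_{\rm Sep}(t)\le1-e^{-e^{-c}}$. ∎

## 5 Lower Bound for the Random-to-Random Shuffle

We look for a set of decks which is hard to reach unless $U$ is empty. Put $w=n^{3/4}$ and
$$F_n=\{y:|{\rm pos}_y(a)-a|>w\text{ for every card }a\}.$$

To bound its size, split $[n]$ into four intervals of length at most $\lceil n/4\rceil$. Permute each interval arbitrarily, and then shift the deck cyclically by $\lfloor n/2\rfloor$. Every deck obtained in this way lies in $F_n$, so $\pi(F_n)\ge4^{-n}$.

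Let $Y$ be uniform on $F_n$ and independent of the dual shuffle. Write $\mathbb P_Y$ for probability over $Y$ alone, and define
$$W=(N)_{|B|}\;\mathbb P_Y\big({\rm rk}_Y(b)=r_b\text{ for all }b\in B\big).$$
Averaging (3.1) over $F_n$ gives
$$d_{\rm Sep}(t)\ge1-\mathbb E[W].\tag{5.1}$$

We shall show that $\mathbb E[W]\to e^{-e^{-c}}$. Since $W$ can be very large, we first control the contribution of rare events. Let $G$ be the event $\{n^{0.9}\le N\le n/4\}$.

**Lemma 5.1.** *We have $\mathbb E[W;G^c]\to0$.*

*Proof.* Clearly $W\le N!$. Viewed as a function of $y$, the integrand in (3.1) has mean $1$ under $\pi$, so also $W\le1/\pi(F_n)\le4^n$. By Lemma 4.1,
$$\mathbb E[W;G^c]\le4^ne^{n-t/32}+\exp\big(n^{0.9}\log n-n^{0.95}/3\big)\to0.\qquad∎$$

**Lemma 5.2.** *On $G$ we have $W\le16^{|D|}$. Moreover, $\mathbb E[256^{|D|};G]$ is bounded in $n$.*

*Proof.* We use a switching argument. Write $B=\{b_1,\dots,b_k\}$. Let $H_j$ be the set of $y\in F_n$ with ${\rm rk}_y(b_i)=r_{b_i}$ for all $i\le j$. Thus $W=(N)_k|H_k|/|H_0|$.

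Take $y\in H_{j+1}$ and $a\in K\setminus\{b_1,\dots,b_j\}$, and exchange the cards $a$ and $b_{j+1}$. This does not change the ranks of $b_1,\dots,b_j$.

In the definition of $F_n$, each card has at most $3w$ forbidden positions, and each position has at most $3w$ forbidden cards. So the new deck lies in $H_j$ for all but at most $6w$ choices of $a$. The new deck also determines $(y,a)$, because $a$ is now the card of $K$ with rank $r_{b_{j+1}}$. Hence
$$(N-j-6w)\,|H_{j+1}|\le|H_j|.$$

If $N-j\ge12w$, this gives $(N-j)|H_{j+1}|\le2|H_j|$. For the remaining $j$ we use the trivial bound $(N-j)|H_{j+1}|\le n|H_j|$. There are at most $12w$ such $j$, and they occur only if $k>N-12w$. In that case $k\ge n^{0.9}/2$ on $G$, so $n^{12w}\le2^k$. In all cases,
$$W\le4^k\le16^{|D|}.$$

For the second claim, note that on $G$ we have $(n)_\ell/(n-N)_\ell\le2^\ell$ for every $\ell\le N$. Lemma 3.5 and (4.1) then give
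$$\mathbb E[256^{|D|};G]=\sum_{J\subseteq[n]}255^{|J|}\,\mathbb P(J\subseteq D,\,G)\le\sum_{J\subseteq[n]}510^{|J|}e^{-|J|t/n}\le\exp\big(510\,ne^{-t/n}\big).$$
The right-hand side is bounded in $n$. ∎

**Lemma 5.3.** *The variable $W\,\mathbf 1\{U\ne\emptyset\}$ tends to $0$ in probability.*

*Proof.* Call a non-empty set $T\subseteq[n]$ *spread* if
$$\Big|\frac{|T\cap[j]|}{|T|}-\frac jn\Big|\le n^{-1/3}\quad\text{for all }j\in[n].$$
For a uniform set $T$ of size $m$, Hoeffding's inequality for sampling without replacement [15] bounds the probability of failure at a given $j$ by $2\exp(-2mn^{-2/3})$. So if $m\ge n^{0.9}$, then $T$ fails to be spread with probability at most $\delta=\exp(-n^{1/5})$.

The law of the dual shuffle is invariant under relabelling sites and particles by the same permutation of $[n]$. Hence, given $N$, each of $K$ and $\eta_t(K)$ is a uniform set of size $N$. Since $Y$ is independent of $K$, the same holds for ${\rm pos}_Y(K)$.

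Let $q=\mathbb P_Y({\rm pos}_Y(K)\text{ is not spread})$. Then $\mathbb E[q;G]\le\delta$. By Lemmas 4.1 and 5.2 and Markov's inequality, the following all hold with probability tending to $1$:
$$G\text{ occurs},\qquad\eta_t(K)\text{ is spread},\qquad q\le\sqrt\delta,\qquad|B|\le\log n.$$

Assume these, and let $b\in U$. Then $b\in B$ and $\eta_t(b)=b$, so
$$r_b=|\eta_t(K)\cap[b]|,\qquad{\rm rk}_Y(b)=\big|{\rm pos}_Y(K)\cap[{\rm pos}_Y(b)]\big|.$$
If ${\rm pos}_Y(K)$ were spread and these two ranks were equal, we would have $|{\rm pos}_Y(b)-b|\le2n^{2/3}<w$. This is impossible for $Y\in F_n$. Therefore
$$W\le(N)_{|B|}\,q\le n^{\log n}\sqrt\delta\to0.\qquad∎$$

### Proof of the Lower Limit in Theorem 1.2

If $D=\emptyset$ then $W=1$. Together with (4.2) and Lemma 5.3, this shows that $W-\mathbf 1\{U=\emptyset\}\to0$ in probability. By Lemma 5.2 the variables $W\mathbf 1_G$ are bounded in $L^2$, and so are uniformly integrable. Since $\mathbb P(G)\to1$, Lemma 5.1 and (4.1) give
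$$\mathbb E[W]\to e^{-e^{-c}}.$$
By (5.1), $\liminf_n d_{\rm Sep}(t)\ge1-e^{-e^{-c}}$. This completes the proof of Theorem 1.2. ∎

## 6 The Aldous Chain on Cladograms

If the leaf labels are forgotten, the Aldous chain satisfies a commutation relation of the type studied by Fulman [13], as shown by Féray and Rivera-Lopez [10]. The dual shuffle lets us keep the labels. The mixture over a death process which appears below is analogous to the formula of Ethier and Griffiths [9] for the Fleming–Viot process.

### 6.1 Lifting for Cladograms

Now let $V^S$ be spanned by the cladograms on $S$. Let $\partial_a$ delete leaf $a$. Let $\Phi_b$ be *one half* of the sum over the $2|S|-3$ ways of attaching leaf $b$. For $|S|\ge3$ we have
$$\partial_b\Phi_b=|S|-\tfrac32,\qquad\partial_a\Phi_b=\Phi_b\partial_a+\Theta_{a,b}.$$
The second relation holds because the three edges at the branch point next to $a$ collapse to one edge when $a$ is deleted.

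Put $\gamma_m=m(m-\frac52)$, so that the Aldous chain is $P=A/\gamma_n$. Let $Q_S$ keep the tree spanned by $S$ and extend it uniformly. Since $|\mathcal T_m|=(2m-5)|\mathcal T_{m-1}|$, the proofs of Lemmas 2.2 and 2.3 give, for $m=|S|\ge3$, both (2.3) and
$$Q_SA=(m-\tfrac52)\sum_{a\in S}Q_{S\setminus a}+Q_SZ_S,\qquad\text{where now}\quad Z_S=\sum_{k=m+1}^n(k-\tfrac52)+C_{[n]}-C_S.$$
When $m=3$, both $Q_S$ and $Q_{S\setminus a}$ produce the uniform distribution.

Accordingly, we change the probabilities in Definition 2.4. Each low site is removed with probability $(m-\frac52)/\gamma_n$, except that there are no removals when $m=3$. Each allowed pair has probability $1/\gamma_n$. There is room for the pairs with $i=j$, because $k-\frac52\ge1$ for $k\ge4$. With these changes, (2.4) and Lemma 3.2 hold with the same proofs.

The process $N_t=|K_t|$ moves from $m\ge4$ to $m-1$ with probability $p_m=\gamma_m/\gamma_n$. For $4\le m<n$, its hitting time $T$ of $m$ is a sum of independent geometric variables. Hence
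$$\mathbb P(N_t\ge m)\le\mathbb E\big[(1-p_m)^{t-T}\big]=(1-p_m)^t\prod_{k=m+1}^n\frac{\gamma_k}{\gamma_k-\gamma_m}\le\frac{\Gamma(2m-\frac32)}{m!\,\Gamma(m-\frac32)}\,e^{-\gamma_mt/n^2}.\tag{6.1}$$
In the last step we extended the product to infinity and used $\gamma_k-\gamma_m=(k-m)(k+m-\frac52)$. The bound is at most $10e^{-6t/n^2}$ for $m=4$, and at most $136e^{-21t/n^2}$ for $m=6$.

### 6.2 The Limit Profile

We describe large trees by their samples, as in [17]. For $x\in\mathcal T_n$ and $3\le m\le n$, sample $m$ distinct leaves uniformly and label them $1,\dots,m$ in order of sampling. Let $\nu^x_m$ be the law of the cladogram they span, and set $\nu_m^x=0$ for $m>n$.

The sequence $\nu^x$ lies in the compact space $\Omega$ of sequences of sub-probability vectors on $\mathcal T_3,\mathcal T_4,\dots$, with the product topology. Let $\Omega_\infty$ be the set of limit points of the $\nu^x$ as the number of leaves tends to infinity.

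Grow uniform cladograms $X_3,X_4,\dots$ by attaching each new leaf to a uniformly chosen edge. By exchangeability, each coordinate of $\nu^{X_n}_m$ is a reverse martingale in $n\ge m$. So $\nu^{X_n}$ converges almost surely to a random limit $\omega$.

Let $q_s$ be the law at time $s$ of the pure death process which starts from infinity, jumps from $m$ to $m-1$ at rate $\gamma_m$, and stops at $3$. This process exists because $\sum_m1/\gamma_m<\infty$. For $\zeta\in\Omega$ define
$$g_s(\zeta)=\frac12\,\mathbb E\Big|\sum_{m\ge3}q_s(m)\,|\mathcal T_m|\,\langle\zeta_m,\omega_m\rangle-1\Big|,\qquad f(s)=\max_{\zeta\in\Omega_\infty}g_s(\zeta).\tag{6.2}$$
Since $\mathbb E[\omega_m]$ is uniform, the $m$th term of the sum has mean at most $q_s(m)$. The sum therefore converges in $L^1$ uniformly in $\zeta$, and $g_s$ is continuous on $\Omega$.

### Proof of Theorem 1.4

By (2.4),
$$P^t(x,y)\ge\mathbb P(N_t=3)\,\pi(y)\quad\text{for all }x,y.\tag{6.3}$$
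Together with (6.1), this proves the separation bound.

Now let $t=\lfloor sn^2\rfloor$. After division by $n^2$, the geometric holding times converge to exponential ones, and their means are at most $1/\gamma_m$. So the law of $N_t$ converges to $q_s$. Likewise $N_{\lfloor t/2\rfloor}$ is tight.

We claim that every particle is marked by time $t$, with probability tending to $1$. Condition on $\mathcal K$, and suppose that $N_{\lfloor t/2\rfloor}\le\ell$ for a fixed $\ell$. Count the unmarked particles, counting those at low sites twice. This count is at most $2\ell$ and never increases. While it is positive, each step after time $\lfloor t/2\rfloor$ which is not a removal decreases it with probability at least $(n-2\ell)/\gamma_n$. There are of order $n^2$ such steps, so the claim follows.

By (2.4) and Lemma 3.2, $P^t(x,\cdot)$ is therefore within $o(1)$ in total variation, uniformly in $x$, of the law whose density with respect to $\pi$ is
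$$y\mapsto\sum_m\mathbb P(N_t=m)\,|\mathcal T_m|\,\langle\nu^x_m,\nu^y_m\rangle .$$
Here we used that $K_t$ is uniform given $N_t$. The $m$th term has mass $\mathbb P(N_t=m)$, so the sum can be truncated with an error that is uniformly small. Taking $y=X_n$ and using $\nu^{X_n}\to\omega$, we find that
$$\|P^t(x,\cdot)-\pi\|_{\rm TV}=g_s(\nu^x)+o(1)\quad\text{uniformly in }x.$$
Compactness gives $\limsup_n d_{\rm TV}(t)\le f(s)$.

For the reverse inequality, fix $\zeta\in\Omega_\infty$ and draw $x\in\mathcal T_n$ from $\zeta_n$. Disjoint sets of labels span independent subtrees of $x$, because disjoint samples from a large tree are asymptotically independent. So each coordinate of $\nu^x_m$ has the corresponding coordinate of $\zeta_m$ as its mean, and has variance at most $m^2/n$. Thus $\zeta$ is a limit of some $\nu^{x_n}$ with $x_n\in\mathcal T_n$ for *every* $n$. This gives $\liminf_n d_{\rm TV}(t)\ge f(s)$.

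It remains to prove the properties of $f$. For $m\le5$ all cladograms in $\mathcal T_m$ have the same unlabelled shape, so $|\mathcal T_m|\langle\zeta_m,\omega_m\rangle=1$ for $\zeta\in\Omega_\infty$. By (6.1),
$$f(s)\le\sum_{m\ge6}q_s(m)\le136e^{-21s}.$$

For the lower bound, let $\pi_6$ be uniform on $\mathcal T_6$. Deleting a leaf from $\nu^x_6$ gives a uniform cladogram on five leaves, so $A_{[6]}\nu^x_6=21\pi_6$. Applying (2.3) with $S=[6]$ to the average of all relabellings of $x$ gives
$$\sum_yP(x,y)\,(\nu^y_6-\pi_6)=\Big(1-\frac{21}{\gamma_n}\Big)(\nu^x_6-\pi_6).$$
If $x$ is a caterpillar tree, then $\nu^x_6$ charges only one of the two shapes with six leaves, so $\nu_6^x\ne\pi_6$. Hence $\lambda=1-21/\gamma_n$ is an eigenvalue of $P$. The standard bound $d_{\rm TV}(t)\ge\frac12|\lambda|^t$, valid for any eigenvalue $\lambda\ne1$ [16], yields $f(s)\ge\frac12e^{-21s}$.

Finally, (6.3) implies $d_{\rm TV}(t+t')\le d_{\rm TV}(t)\,\mathbb P(N_{t'}>3)$. In the limit,
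$$f(s+s')\le f(s)\big(1-q_{s'}(3)\big).$$
A sum of independent exponential variables with summable means is smaller than any given $s'>0$ with positive probability. So $q_{s'}(3)>0$, and $f$ is strictly decreasing. It follows that $n^{-2}\min\{t:d_{\rm TV}(t)\le\frac14\}$ converges to $\inf\{s:f(s)\le\frac14\}$. The two bounds on $f$ show that this limit is positive and finite. ∎

## 7 Further Work

Section 5 shows that the separation distance of the random-to-random shuffle is asymptotically attained within $F_n$. It does not identify the least likely deck for a given $n$ and $t$, and it would be interesting to do so. The lifting identity also has a Hecke algebra version [3], and one may ask whether it admits a similar probabilistic reading. For the Aldous chain, we do not know which $\zeta$ attains the maximum in (6.2).
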